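\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}

\newcommand{\rem}{\medskip\noindent{\bf Remark. }}
\newcommand{\Ord}[1]{{\mathcal O}\left(#1\right)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\wto}{\stackrel{w}{\to}}
\newcommand{\GW}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{A short proof of the limit theorem for the degree profile of P\'olya trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gittenberger and Kraus proved that the numbers of nodes of degree $d$ in the levels of a random
P\'olya tree converge, after rescaling, to the local time of a Brownian excursion. We give a short
probabilistic proof of this theorem, including its constants. The tree is written as a
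Galton--Watson tree with independent forests attached to its nodes. One moment inequality then
shows that the degree profile is uniformly close to a multiple of the ordinary profile of the
Galton--Watson tree.
\end{abstract}

\maketitle

\section{Introduction}

The profile of a rooted tree records, for each $k$, how many nodes lie at distance $k$ from the
root. For Galton--Watson trees conditioned on their size, Aldous \cite{Al91} conjectured that the
rescaled profile converges to Brownian excursion local time. Drmota and Gittenberger \cite{DG97}
confirmed this by means of generating functions, and probabilistic treatments were given by
Kersting \cite{Ke} and Pitman \cite{Pi}. The variant in which only nodes of a prescribed degree
are counted was studied by Drmota \cite{Dr97}.

P\'olya trees, that is, unlabelled rooted trees, are not conditioned Galton--Watson trees. The
limit of their profile was found by Drmota and Gittenberger \cite{DG10} and that of their degree
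profile by Gittenberger and Kraus \cite{GK}. The proof in \cite{GK}, the only one we know of,
follows a nonlinear recurrence for multivariate generating functions close to their singularity.
It treats one level, several levels and tightness by three separate series of estimates, and it
builds on \cite{DG10}.

Later, Panagiotou and Stufler \cite{PS} observed that a random P\'olya tree consists of a large
Galton--Watson tree with small forests attached, and they used this to obtain its
Gromov--Hausdorff limit. Their decomposition comes from the Boltzmann sampler for multisets
\cite{FFP}. The form that we need, with Poisson offspring and independent forests, is made explicit
by Gittenberger, Jin and Wallner \cite{GJW}.

For the profile the forests cannot be neglected. They contain a positive fraction of all nodes and
they change the degrees of the nodes that carry them. In this paper we average them out instead.
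In breadth-first order each level of the Galton--Watson tree is an \emph{interval} of indices.
There are at most $n^2$ intervals, and conditioning on size $n$ costs only a factor of order
$n^{3/2}$. Hence the law of large numbers holds on all levels simultaneously. Playing a deviation
bound against a polynomial conditioning cost is a familiar device, see \cite{MM,PS}. What we add is
the resulting comparison level by level, which replaces the analysis of \cite{GK}.

Apart from textbook facts, we use Otter's asymptotics and the classical invariance principles for
the height process and the random walk of a conditioned Galton--Watson tree. They are stated in
Section~\ref{sec:prelim}. No result of \cite{GK} or \cite{DG10} is used, and no limit theorem for
the level sizes of any tree is assumed.

\subsection*{Plan of the paper}
Section~\ref{sec:results} states the theorem of Gittenberger and Kraus (Theorem~\ref{thm:main}) and
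reduces it to a comparison with a Galton--Watson tree (Theorem~\ref{thm:compare}) and a limit law
for that tree (Theorem~\ref{thm:GW}). It also describes the construction on which the comparison
rests. Section~\ref{sec:apriori} establishes the basic properties of the construction, and
Sections~\ref{sec:compare} and~\ref{sec:GW} prove the two partial results. The constants are
estimated in Section~\ref{sec:constants}. The last section records a consequence for several
degrees.

\section{Results and Notation}\label{sec:results}

\subsection{Preliminaries}\label{sec:prelim}

The letters $\sigma,\tau$ always range over P\'olya trees, and $|\tau|$ is the number of nodes of
$\tau$. Such a tree is determined by the multiset of its \emph{branches}, the subtrees rooted at
the children of the root. Therefore $y(x)=\sum_\tau x^{|\tau|}=\sum_n y_nx^n$ satisfies
\begin{equation}\label{eq:y}
y(x)=x\prod_\tau\frac1{1-x^{|\tau|}}=x\exp\Big(\sum_{i\ge1}\frac{y(x^i)}i\Big).
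\end{equation}
By P\'olya \cite{Po} and Otter \cite{Ot}, its radius of convergence is $\rho\approx0.3383$, and with
$b\approx2.6811$ we have
\begin{equation}\label{eq:otter}
y(\rho)=1,\qquad 1-y(x)\sim b\sqrt{\rho-x}\quad(x\uparrow\rho),\qquad
y_n\rho^n\sim\frac{b\sqrt\rho}{2\sqrt\pi}\,n^{-3/2}.
\end{equation}
Since $y(x)/x$ is increasing, $y(x)\le x/\rho$ on $[0,\rho]$.

Let $\CC$ be the space of continuous functions on $[0,\infty)$ that vanish at infinity, with the
supremum norm. Let $\exc$ be a standard Brownian excursion. Its local time $l$ is the random element
of $\CC$ satisfying
\begin{equation}\label{eq:occ}
\int_0^1g(\exc(s))\,ds=\int_0^\infty g(t)\,l(t)\,dt
\end{equation}
for all bounded measurable $g$.

Let $\GW_M$ be a Galton--Watson tree with Poisson$(1)$ offspring, conditioned to have $M$ nodes. Let
$H_0,\dots,H_{M-1}$ be the heights of its nodes in depth-first order, and $H_M=0$. Aldous' theorem
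\cite{Al93}, in the form given in \cite[Theorem~1.15]{LG} and \cite[Theorem~3.1]{Du}, says that
\begin{equation}\label{eq:height}
\big(M^{-1/2}H_{\lfloor Ms\rfloor}\big)_{0\le s\le1}\wto2\exc\qquad(M\to\infty).
\end{equation}
Further, let $S_j=\sum_{i=1}^j(\xi_i-1)$ with independent Poisson$(1)$ variables $\xi_i$. If this
walk is conditioned to visit $-1$ for the first time at step $M$, then
\begin{equation}\label{eq:walk}
\big(M^{-1/2}S_{\lfloor Ms\rfloor}\big)_{0\le s\le1}\wto\exc\qquad(M\to\infty),
\end{equation}
see Marckert and Mokkadem \cite{MM}, where the conditioned walk appears as the depth first queue
process of $\GW_M$. Both limits hold in the Skorokhod space $D[0,1]$. We do not need them jointly.

\subsection{Main results}

As in \cite{GK}, trees are regarded as planted, so the degree of a node is one more than its number
of children. (Another convention at the root would change only level $0$, by at most one.) Let
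$L_n^{(d)}(k)$ be the number of nodes of degree $d$ on level $k$ of a uniform random P\'olya tree of
size $n$. All sequences indexed by levels are extended to $[0,\infty)$ by linear interpolation.

Let $R_d(x)$ be the generating function of the trees whose root has degree $d$. Let
$D_d(x)=\sum_\tau n_d(\tau)x^{|\tau|}$, where $n_d(\tau)$ is the number of nodes of degree $d$ in
$\tau$. Define $C_d$ by
\begin{equation}\label{eq:Cd}
C_d\rho^d=R_d(\rho)+\sum_{i\ge2}D_d(\rho^i).
\end{equation}

\begin{thm}[{Gittenberger and Kraus \cite[Theorem~1]{GK}}]\label{thm:main}
For every fixed $d\ge1$, as $n\to\infty$,
\begin{equation}\label{eq:main}
\Big(\frac1{\sqrt n}L_n^{(d)}(t\sqrt n)\Big)_{t\ge0}\wto
\Big(\frac{C_d\rho^d}{\sqrt{2\rho}\,b}\;l\Big(\frac{b\sqrt\rho}{2\sqrt2}\,t\Big)\Big)_{t\ge0}
\qquad\text{in }\CC.
\end{equation}
Moreover, $C_d=C+\Ord{\rho^d}$, where
\[
C=\exp\Big(\sum_{i\ge1}\frac1i\Big(\frac{y(\rho^i)}{\rho^i}-1\Big)\Big)\approx7.758.
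\]
\end{thm}

\rem Weak convergence in $\CC$ implies weak convergence in $C[0,\infty)$ with the topology of
locally uniform convergence. The error term stated in \cite{GK} is the slightly larger
$\Ord{d\rho^d}$.

\medskip
We split \eqref{eq:main} into two statements. Throughout, $m=b^2\rho/2$.

\begin{thm}\label{thm:compare}
In a uniform random P\'olya tree of size $n$ one can select a random subtree containing the root,
called the skeleton, with the following properties. Write $N$ for its size, $Z(k)$ for the size of
its level $k$, and $W=\max_kZ(k)$.
\begin{enumerate}
\item[(i)] Given $N=M$, the skeleton is distributed as $\GW_M$.
\item[(ii)] There is a constant $c$ such that for all fixed $d\ge1$ and $\eps>0$, with probability
tending to one,
\[
|n-mN|\le n^{1/2+\eps}\qquad\text{and}\qquad
\max_{k\ge0}\big|L_n^{(d)}(k)-C_d\rho^dZ(k)\big|\le c\,n^\eps\sqrt W.
\]
\end{enumerate}
\end{thm}

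\begin{thm}\label{thm:GW}
Let $Z(k)$ be the size of level $k$ of $\GW_M$, and let $z_M(t)=M^{-1/2}Z(t\sqrt M)$. Then
$z_M\wto\big(\frac12\,l(t/2)\big)_{t\ge0}$ in $\CC$ as $M\to\infty$.
\end{thm}

\rem Theorem~\ref{thm:GW} is known, see \cite{DG97,Ke}. We include a proof in order not to depend
on those papers.

\begin{proof}[Proof of \eqref{eq:main}, assuming Theorems~\ref{thm:compare} and~\ref{thm:GW}]
Let $z(t)=N^{-1/2}Z(t\sqrt N)$ be the rescaled profile of the skeleton and let $\theta=\sqrt{n/N}$.
By (ii), $\theta\to\sqrt m$ and $N\to\infty$ in probability. Conditioning on $N$, we obtain from (i)
and Theorem~\ref{thm:GW} that $z\wto\frac12\,l(\cdot/2)$. The map
$(\theta,z)\mapsto\theta^{-1}z(\theta\,\cdot)$ is continuous from $(0,\infty)\times\CC$ to $\CC$.
So Slutsky's lemma gives
\begin{equation}\label{eq:Zlimit}
\Big(\frac{Z(t\sqrt n)}{\sqrt n}\Big)_{t\ge0}=\Big(\frac{z(\theta t)}{\theta}\Big)_{t\ge0}\wto
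\Big(\frac1{2\sqrt m}\;l\Big(\frac{\sqrt m}2\,t\Big)\Big)_{t\ge0}.
\end{equation}
In particular $W/\sqrt n$ is tight. Linear interpolation preserves the bound in (ii), and the choice
$\eps=1/8$ yields
\begin{equation}\label{eq:close}
\frac1{\sqrt n}\,\sup_{t\ge0}\big|L_n^{(d)}(t)-C_d\rho^dZ(t)\big|\to0\qquad\text{in probability}.
\end{equation}
Since $2\sqrt m=\sqrt{2\rho}\,b$ and $\sqrt m/2=b\sqrt\rho/(2\sqrt2)$, this proves \eqref{eq:main}.
\end{proof}

\subsection{Description of the problem with a branching process}\label{sec:model}

We use the decomposition of \cite{PS,GJW}. For $i\ge2$ and every $\sigma$, let $\pi_{i,\sigma}$ be
independent Poisson variables with means $\rho^{i|\sigma|}/i$. Let $F$ be the forest that contains
$\sum_{i\ge2}i\,\pi_{i,\sigma}$ copies of each $\sigma$. Its number of nodes satisfies
\[
\E u^{|F|}=\exp\Big(\sum_{i\ge2}\frac{y(u^i\rho^i)-y(\rho^i)}i\Big)<\infty
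\qquad\text{for }u=\rho^{-1/2}>1.
\]
Thus $|F|$ is almost surely finite and has moments of all orders.

Let $X_j=(\xi_j,F_j)$, $j\ge1$, be independent copies of $X=(\xi,F)$, where $\xi$ is Poisson$(1)$ and
independent of $F$. The \emph{skeleton} is the Galton--Watson tree whose $j$th node $v_j$ in
breadth-first order has $\xi_j$ children. It is critical, so its size $N$ is almost surely finite.
For each $j\le N$, make the roots of the trees of $F_j$ additional children of $v_j$. Let $T$ be the
resulting P\'olya tree.

\subsection{Notations}

We call $v_j$ together with $F_j$ the $j$th \emph{block}. Its size is $B(X_j)=1+|F_j|$, so that
$|T|=\sum_{j\le N}B(X_j)$. Let $a_r(X_j)$ be the number of nodes of this block that have degree $d$
in $T$ and distance $r$ from $v_j$. This is a function of $X_j$ alone, because the children of $v_j$
are $\xi_j$ nodes of the skeleton and the roots of $F_j$. We abbreviate $B=B(X)$ and $a_r=a_r(X)$.
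Clearly
\begin{equation}\label{eq:ar}
\sum_{r\ge0}a_r\le B\qquad\text{and}\qquad a_r=0\quad\text{for }r\ge B.
\end{equation}
The indices of the skeleton nodes on level $k$ form an interval $I_k$ with $|I_k|=Z(k)$. We put
$I_k=\emptyset$ and $Z(k)=0$ for $k<0$. Counting children gives
\begin{equation}\label{eq:step}
Z(k+1)-Z(k)=\sum_{j\in I_k}(\xi_j-1)\qquad(k\ge0).
\end{equation}
Finally, $\Prob_n$ denotes probability conditional on $|T|=n$.

\section{The random tree $T$ -- A priori bounds}\label{sec:apriori}

We first verify that the construction produces the right tree (cf.\ \cite{FFP,PS}) and the right
constants.

\begin{lem}\label{lem:law}
We have $\Prob(T=\tau)=\rho^{|\tau|}$ for every $\tau$. Hence $\Prob(|T|=n)=y_n\rho^n$, and under
$\Prob_n$ the tree $T$ is a uniform random P\'olya tree of size $n$.
\end{lem}

\begin{proof}
Put $p(\sigma)=\Prob(T=\sigma)$, so that $\sum_\sigma p(\sigma)=1$. The branches of $T$ are the trees
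of $F_1$ and, independently, a Poisson$(1)$ number of independent copies of $T$. By Poisson
splitting, the multiplicities of the various $\sigma$ among the branches are independent, and that
of $\sigma$ has the probability generating function $G_\sigma(u)/G_\sigma(1)$, where
\[
G_\sigma(u)=\exp\Big(p(\sigma)u+\sum_{i\ge2}\frac{\rho^{i|\sigma|}u^i}i\Big).
\]
From \eqref{eq:y} and $y(\rho)=1$ we get
$\prod_\sigma G_\sigma(1)=\exp\big(\sum_{i\ge1}y(\rho^i)/i\big)=1/\rho$. So if $\tau$ has $k_\sigma$
branches equal to $\sigma$, then
\[
p(\tau)=\rho\prod_{\sigma:\,k_\sigma>0}[u^{k_\sigma}]\,G_\sigma(u).
\]
Every $\sigma$ in this product is smaller than $\tau$. By induction on the size it satisfies
$p(\sigma)=\rho^{|\sigma|}$, and thus $G_\sigma(u)=1/(1-\rho^{|\sigma|}u)$. Therefore
$p(\tau)=\rho\prod_\sigma\rho^{k_\sigma|\sigma|}=\rho^{|\tau|}$.
\end{proof}

\begin{lem}\label{lem:means}
We have $\sum_{r\ge0}\E a_r=C_d\rho^d$ and $\E B=m$.
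\end{lem}

\begin{proof}
By Lemma~\ref{lem:law}, the root of $T$ has degree $d$ with probability $\E a_0=R_d(\rho)$. The
expected number of copies of $\sigma$ in $F$ is $\sum_{i\ge2}\rho^{i|\sigma|}$. Hence
\[
\sum_{r\ge1}\E a_r=\sum_{i\ge2}D_d(\rho^i)\qquad\text{and}\qquad
\E B=1+\sum_{i\ge2}\rho^iy'(\rho^i).
\]
The first claim now follows from \eqref{eq:Cd}. For the second, write \eqref{eq:y} as
\[
\log y(x)-y(x)=\log x+\sum_{i\ge2}\frac{y(x^i)}i.
\]
The right side is analytic at $\rho$, with derivative $\E B/\rho$. By \eqref{eq:otter}, the left side
is $-1-\frac{b^2}2(\rho-x)+o(\rho-x)$ as $x\uparrow\rho$. Thus $\E B=b^2\rho/2$.
\end{proof}

The next lemma is the only estimate needed for Theorem~\ref{thm:compare}.

\begin{lem}\label{lem:intervals}
Let $\eps>0$. Let $(f_\nu)$ be a countable family of nonnegative functions such that
$\sum_\nu f_\nu(X)$ has moments of all orders. Then, with $\Prob_n$-probability tending to one,
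\begin{equation}\label{eq:intervals}
\Big|\sum_{j\in I}f_\nu(X_j)-|I|\,\E f_\nu(X)\Big|\le n^\eps\sqrt{|I|}
\end{equation}
holds for all $\nu$ and all intervals $I\subseteq\{1,\dots,n\}$. Here $\E$ is the unconditional
expectation.
\end{lem}

\begin{proof}
Fix $p\ge\max(2,4/\eps)$. By the Marcinkiewicz--Zygmund inequality for independent identically
distributed variables \cite[Section~3.8]{Gut}, the unconditional $p$th moment of the left side of
\eqref{eq:intervals} is at most $c_p|I|^{p/2}\,\E f_\nu(X)^p$, where $c_p$ depends only on $p$. Apply
Markov's inequality and sum over $\nu$ and over the at most $n^2$ nonempty intervals. The
unconditional probability that \eqref{eq:intervals} fails for some $\nu$ and $I$ is then at most
\[
c_p\,n^{2-p\eps}\sum_\nu\E f_\nu(X)^p\le c_p\,n^{-2}\,\E\Big(\sum_\nu f_\nu(X)\Big)^p=\Ord{n^{-2}}.
\]
By Lemma~\ref{lem:law} and \eqref{eq:otter}, $\Prob(|T|=n)$ is of order $n^{-3/2}$. So the conditional
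probability is $\Ord{n^{-1/2}}$.
\end{proof}

\section{Comparison with the skeleton}\label{sec:compare}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By Lemma~\ref{lem:law} we may work with $T$ under $\Prob_n$. On $\{N=M\}$, the condition $|T|=n$ reads
$\sum_{j\le M}(1+|F_j|)=n$. It involves only the forests, which are independent of the skeleton.
This proves (i).

For (ii), apply Lemma~\ref{lem:intervals} to the functions
\[
B,\qquad\xi,\qquad(r+1)^2a_r\quad(r\ge0).
\]
By \eqref{eq:ar} their sum is at most $B+\xi+B^3$, which has moments of all orders. Suppose that
$|T|=n$ and that \eqref{eq:intervals} holds for these functions and all intervals. Since $N\le n$, it
holds in particular for the random intervals $\{1,\dots,N\}$ and $I_k$. The rest of the argument is
deterministic. Put $\Delta=n^\eps\sqrt W\ge1$.

The function $B$ on $\{1,\dots,N\}$ gives $|n-mN|\le n^{1/2+\eps}$, by Lemma~\ref{lem:means}.

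The function $\xi$ on $I_k$ gives, by \eqref{eq:step},
\begin{equation}\label{eq:slow}
|Z(k+1)-Z(k)|\le\Delta
\end{equation}
for $k\ge0$. As $Z(0)=1\le\Delta$, this is true for negative $k$ as well.

A node on level $k$ of $T$ belongs, for exactly one $r\ge0$, to the block of a skeleton node on level
$k-r$. Hence
\[
L_n^{(d)}(k)=\sum_{r\ge0}\ \sum_{j\in I_{k-r}}a_r(X_j).
\]
The function $(r+1)^2a_r$ on $I_{k-r}$ shows that the inner sum differs from $Z(k-r)\,\E a_r$ by at
most $\Delta/(r+1)^2$. By \eqref{eq:slow}, $Z(k-r)$ differs from $Z(k)$ by at most $r\Delta$. Summing
over $r$ and using Lemma~\ref{lem:means} and \eqref{eq:ar}, we obtain for all $k\ge0$
\[
\big|L_n^{(d)}(k)-C_d\rho^dZ(k)\big|
\le\Delta\sum_{r\ge0}\Big(\frac1{(r+1)^2}+r\,\E a_r\Big)\le\big(2+\E B^2\big)\,\Delta.\qedhere
\]
\end{proof}

\section{The profile of the skeleton}\label{sec:GW}

We now prove Theorem~\ref{thm:GW}. Tightness comes from \eqref{eq:walk}, and \eqref{eq:height}
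identifies the limit. Neither idea is new. Kersting \cite{Ke} reads the profile off the
breadth-first walk, and Duquesne \cite{Du} remarks that convergence of the height process shortens
Kersting's proof. For the identification of a limiting profile through its integrals see
\cite{AMP}, \cite{BJ} and \cite[Section~4.2]{Dr09}.

\subsection{Tightness}

Realize $\GW_M$ as the skeleton of Section~\ref{sec:model} conditioned on $N=M$. Since $N$ is the
first time at which $S_j=\sum_{i\le j}(\xi_i-1)$ equals $-1$, the limit \eqref{eq:walk} applies to
this walk. Summing \eqref{eq:step} gives
\begin{equation}\label{eq:bfs}
Z(k)=1+S_{J(k)},\qquad\text{where }J(k)=Z(0)+\dots+Z(k-1)\le M.
\end{equation}
So $W=\max_kZ(k)\le1+\max_{j\le M}S_j$, and $\sup z_M=W/\sqrt M$ is tight by \eqref{eq:walk}. Put
\[
\omega_M(\delta)=M^{-1/2}\max\{|S_i-S_j|:\ 0\le i,j\le M,\ |i-j|\le\delta M\}.
\]
As $\exc$ is continuous, \eqref{eq:walk} also shows that
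$\lim_{\delta\to0}\limsup_{M}\Prob(\omega_M(\delta)>\eta)=0$ for every $\eta>0$.

Let $\delta\ge M^{-1/2}$ and $0\le t\le t'\le t+\delta$. Both $Z(t\sqrt M)$ and $Z(t'\sqrt M)$ are
convex combinations of values $Z(k)$ with $\lfloor t\sqrt M\rfloor\le k\le\lceil t'\sqrt M\rceil$.
This range has length at most $3\delta\sqrt M$, so $J(k)$ varies on it by at most
$3\delta\sqrt M\,W$. Hence \eqref{eq:bfs} gives, for every $K>0$,
\[
\Prob\Big(\sup_{|t-t'|\le\delta}|z_M(t)-z_M(t')|>\eta\Big)
\le\Prob\big(W>K\sqrt M\big)+\Prob\big(\omega_M(3K\delta)>\eta\big).
\]
The right side tends to zero if we take $\limsup_M$, then let $\delta\to0$, and then $K\to\infty$.
Finally, $z_M$ vanishes beyond $M^{-1/2}(1+\max_jH_j)$, which is tight by \eqref{eq:height}. By the
Arzel\`a--Ascoli theorem, $(z_M)$ is tight in $\CC$.

\subsection{The limiting distribution}

Let $g$ be continuous with compact support in $[0,\infty)$. The function $z_M$ is a sum of tent
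functions of half-width $M^{-1/2}$. The $k$th tent is centred at $k/\sqrt M$ and has area $Z(k)/M$,
except that half of the tent at $0$ is missing. Since $g$ is uniformly continuous, $Z(0)=1$ and
$\sum_kZ(k)=M$, we have
\[
\int_0^\infty g(t)z_M(t)\,dt=\frac1M\sum_{k\ge0}Z(k)\,g\Big(\frac k{\sqrt M}\Big)+o(1)
=\int_0^1g\Big(\frac{H_{\lfloor Ms\rfloor}}{\sqrt M}\Big)\,ds+o(1),
\]
uniformly over all trees with $M$ nodes. By \eqref{eq:height} and \eqref{eq:occ}, this converges in
distribution to
\[
\int_0^1g(2\exc(s))\,ds=\int_0^\infty g(t)\,\tfrac12\,l(t/2)\,dt.
\]
So if $z$ is a weak limit of a subsequence of $(z_M)$, then $\int gz$ and $\int g\cdot\frac12l(\cdot/2)$
have the same law for each $g$. Both are linear in $g$, so by the Cram\'er--Wold theorem the joint
laws for finitely many functions $g$ agree too. Letting these functions approximate point masses, we
see that the continuous processes $z$ and $\frac12l(\cdot/2)$ have the same finite-dimensional
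distributions. Together with tightness this proves Theorem~\ref{thm:GW}. \qed

\section{The constants}\label{sec:constants}

It remains to show that $C_d=C+\Ord{\rho^d}$. The limit $C$ goes back to Schwenk \cite{Sch}. We treat
the two terms of \eqref{eq:Cd} separately.

Marking the branches of the root by $u$ gives
\[
\sum_{d\ge1}R_d(\rho)\,u^{d-1}=\rho\prod_\tau\frac1{1-u\rho^{|\tau|}}.
\]
The product is meromorphic in $u$, because $\sum_\tau\rho^{|\tau|}<\infty$. As $y_1=y_2=1$, its only
poles in $|u|<\rho^{-3}$ are simple ones at $\rho^{-1}$ and $\rho^{-2}$. Hence
\begin{equation}\label{eq:Rd}
R_d(\rho)=\rho^d\prod_{|\tau|\ge2}\frac1{1-\rho^{|\tau|-1}}+\Ord{\rho^{2d}}=C\rho^d+\Ord{\rho^{2d}},
\end{equation}
where the last step follows by expanding the logarithm of the product.

The second term $A_d=\sum_{i\ge2}D_d(\rho^i)$ is at most $\E|F|$, so it is finite. The trees having at
least $i$ branches equal to $\sigma$ have the generating function $x^{i|\sigma|}y(x)$. Counting the
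root and the nodes of the branches separately, we obtain the equation of Robinson and Schwenk
\cite{RS},
\begin{equation}\label{eq:RS}
D_d(x)=R_d(x)+y(x)\sum_{i\ge1}D_d(x^i).
\end{equation}
We have $D_d(\rho^i)\le\rho^{i-2}D_d(\rho^2)$ for $i\ge2$, and $y(\rho^2)\le\rho$. Moreover
$R_d(\rho^2)\le\rho^dR_d(\rho)$, since a tree with root degree $d$ has at least $d$ nodes. Thus
\eqref{eq:RS} at $x=\rho^2$ yields
\[
(1-\rho)A_d\le D_d(\rho^2)\le\rho^dR_d(\rho)+\rho A_d.
\]
Since $\rho<1/2$, this and \eqref{eq:Rd} give $A_d=\Ord{\rho^{2d}}$. The proof of
Theorem~\ref{thm:main} is complete. \qed

\rem By \eqref{eq:RS}, definition \eqref{eq:Cd} is equivalent to
$C_d\rho^d=\lim_{x\uparrow\rho}(1-y(x))D_d(x)$. This is the form in which $C_d$ arises in \cite{GK},
so the constants of the two papers agree.

\section{The Joint Distribution of Several Degrees}

All degrees were compared with the same skeleton, so they share one local time. Let $L_n(k)$ be the
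total number of nodes on level $k$.

\begin{cor}
For fixed $d_1,\dots,d_q$ we have, in $\CC^{q+1}$,
\[
\frac1{\sqrt n}\big(L_n,L_n^{(d_1)},\dots,L_n^{(d_q)}\big)(t\sqrt n)\wto
\big(m,\,C_{d_1}\rho^{d_1},\dots,C_{d_q}\rho^{d_q}\big)\cdot
\frac1{2\sqrt m}\;l\Big(\frac{\sqrt m}2\,t\Big).
\]
\end{cor}

\begin{proof}
If $a_r$ counts the nodes of a block at distance $r$ regardless of their degree, then \eqref{eq:ar}
remains true and $\sum_r\E a_r=\E B=m$. So Section~\ref{sec:compare} also yields \eqref{eq:close} for
$L_n$, with $m$ in place of $C_d\rho^d$. Now combine \eqref{eq:close} for each coordinate with
\eqref{eq:Zlimit}.
\end{proof}

The first coordinate is the limit theorem of Drmota and Gittenberger \cite{DG10} for the ordinary
profile of P\'olya trees.

\end{document}
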